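# The Merino–Welsh conjecture for simple graphs of minimum degree three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Merino–Welsh conjecture, in its stronger multiplicative form, for every bridgeless simple graph of minimum degree at least three. This includes all simple 3-connected graphs. We also prove it for every simple and cosimple regular matroid, and show that it fails for binary matroids of arbitrarily large girth and cogirth. Finally, we disprove the convexity conjecture of Merino and Welsh. No proof uses a computer.

## 1. Introduction

For a graph or matroid $M$ with Tutte polynomial $T_M$, put
$$\tau(M)=T_M(1,1),\qquad \alpha(M)=T_M(2,0),\qquad \beta(M)=T_M(0,2).$$
For a connected graph these count spanning trees, acyclic orientations and totally cyclic orientations. Graphs may have parallel edges. Call $M$ *admissible* if it has at least one element and no loops or coloops (bridges). For such $M$, put
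$$\Phi(M)=\frac{\tau(M)^2}{\alpha(M)\beta(M)}.$$

Merino and Welsh [MW] conjectured in 1999 that $\tau\le\max\{\alpha,\beta\}$ for all admissible graphs. Conde and Merino [CM] proposed the stronger inequality $\Phi\le1$. Another strengthening, the *convexity conjecture*, asserts that $T_G$ is convex on the segment from $(0,2)$ to $(2,0)$; see [MW, Ok, V].

### Previous results

Let $G$ be a connected admissible graph with $n$ vertices and $m$ edges.

- Thomassen [Th] proved $\tau\le\max\{\alpha,\beta\}$ for subcubic graphs, planar triangulations, and very sparse or dense graphs. Lin [Lin] proved it for simple 3-connected graphs with minimum degree at least 4 and $m\ge3.51n$. The best density bounds are Váli's [V]: $m\le1.64(n-1)$ or $m\ge2.55(n-1)$.
- The inequality $\Phi\le1$ is known for series-parallel graphs [NR], graphs of pathwidth at most 3 [Ok], and chordal graphs [XDX]. It also holds when $m\le1.21(n-1)$ or $m\ge5.62(n-1)$ [V]. Joins are treated in [CX1].
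- For matroids, $\Phi$ is unbounded [BCCP]. Improving on [J, Cs], Liu showed that $T_M(c,0)T_M(0,c)\ge\tau(M)^2$ holds for all admissible matroids with the sharp constant $c=2.226\ldots$; see [CX2]. Conditions on circuit lengths [Cs] or on cyclic flats [KMM] give $\Phi\le1$.
- Convexity is known for coloopless paving matroids [CMNR] and minimally 2-edge-connected graphs [Ok].

These results leave the original conjecture open for simple 3-connected graphs, even planar or 4-regular ones.

### New results

**Theorem A.** *Let $G$ be an admissible graph. Let $\mu(G)$ be the number of vertices of degree two plus the number of pairs of vertices joined by exactly two edges. Then*
$$\Phi(G)\le(9/8)^{\mu(G)-2}.$$
*In particular, every bridgeless simple graph of minimum degree at least three satisfies*
$$\alpha(G)\beta(G)\ge\tfrac{81}{64}\,\tau(G)^2.$$

A *parallel pair* of a matroid is a parallel class of size exactly two. A *series pair* is a parallel pair of the dual. Let $\nu(M)$ be the number of parallel pairs plus the number of series pairs. For example, $\nu(U_{1,2})=2$.

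**Theorem B.** *Every admissible regular matroid satisfies $\Phi(M)\le(9/8)^{\nu(M)-2}$. In particular, $\Phi(M)<1$ if $M$ is also simple and cosimple.*

**Theorem C.**

1. *For every $g\ge3$, the quotient $\Phi$ is unbounded on binary matroids of girth and cogirth $g$.*
2. *The convexity conjecture is false, even for loopless 2-connected series-parallel graphs.*

Part 1 shows that "regular" cannot be replaced by "binary" in Theorem B. It also refutes [KMM, Conjecture 2], a weakening of a conjecture of Csikvári. We do not settle the Merino–Welsh conjecture for all graphs: it remains open in the presence of many double edges or vertices of degree two.

### Method

Knauer, Martínez-Sandoval and Merino [KMM, Lemma 1] showed, by deletion–contraction and Cauchy–Schwarz, that the supremum of $\Phi$ over a minor-closed class is determined by the matroids made entirely of parallel and series pairs. Earlier reductions by series and parallel classes appear in [J, NR].

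Simple and cosimple matroids do not form a minor-closed class, so we use this idea in reverse and charge a factor $9/8$ for each pair. With this charge, the same reduction removes all pairs. It leaves a matroid in which every element lies in a triangle or a triad. We then reduce a triangle using the determinantal structure of a random basis.

## 2. Three lemmas

We use the following standard facts; see [BO] for the first three.

**(F1)** The functions $\tau,\alpha,\beta$ are multiplicative over direct sums and positive on admissible matroids. Duality fixes $\tau$ and exchanges $\alpha$ and $\beta$. Simplifying a loopless matroid does not change $\alpha$. A matroid with a coloop has $\beta=0$.

**(F2)** If $P$ is a parallel class of size $s\ge1$ that is not a cocircuit, then
$$T_M=T_{M\setminus P}+(1+y+\dots+y^{s-1})\,T_{M/P}.$$

**(F3)** For any linear order on the elements, $\alpha(M)$ counts the *NBC* (no broken circuit) sets. These are the sets $I$ such that no element $z$ of $M$ lies in the span of $\{i\in I:i>z\}$. They are independent.

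**(F4)** Suppose a real matrix with row space $W\subseteq\mathbb R^E$ represents $M$. Say that $w\in W$ *obstructs* $\varepsilon\in\{\pm1\}^E$ if $w\ne0$ and $\varepsilon_iw_i\ge0$ for all $i$. Then $\beta(M)$ counts the unobstructed sign vectors. Moreover, every vector of $W$ is a sum, without cancellation, of vectors of $W$ whose supports are cocircuits. See [BLSWZ].

**(F5)** Let a totally unimodular matrix $A$ of full row rank represent $M$, and let $v_e$ be the columns of $(AA^{\mathsf T})^{-1/2}A$. Then $\sum_e v_ev_e^{\mathsf T}=I$. The probability that a uniformly random basis contains a set $S$ is the Gram determinant of $(v_e)_{e\in S}$; see [Ly]. Each triangle $\{e,f,g\}$ gives a relation $v_e=\pm v_f\pm v_g$.

We write $p_e=|v_e|^2$ for the probability that a random basis contains $e$.

**Lemma 1.** *Let $M$ be regular, with $M$ and $M/e$ loopless. Suppose $e$ lies in triangles $\Delta_1,\dots,\Delta_k$, where $k\ge0$ and the sets $\Delta_i-e$ lie in distinct parallel classes of $M/e$. Then*
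$$\tau(M)\ge\tfrac{k+2}{2}\,\tau(M/e),\qquad \alpha(M)\ge(k+2)\,\alpha(M/e).$$

*Proof.* For a triangle $\{e,f,g\}$ we have $p_e=\pm\langle v_e,v_f\rangle\pm\langle v_e,v_g\rangle$. The squares of these two inner products therefore sum to at least $p_e^2/2$. Hence
$$p_e=\sum_f\langle v_e,v_f\rangle^2\ge(1+k/2)\,p_e^2,$$
which gives the first inequality.

For the second we use a binary analogue of the Kelmans transformation of graphs. We may assume that $M$ is simple, and regard it as a set of nonzero vectors in a space $V_0\oplus\langle e\rangle$ over $\mathbb F_2$. Write $z\mapsto\bar z$ for the projection to $V_0$. The image $N$ of $M-e$ is the simplification of $M/e$. Let $K\subseteq N$ be the set of points with two preimages, so $|K|\ge k$. Put
$$M'=N\cup D,\qquad D=\{e\}\cup(K+e).$$

First order $M'$ with $N$ before $D$. If $I$ is NBC in $N$, then $I$ and all sets $I\cup\{d\}$ with $d\in D$ are NBC in $M'$, because $D$ is disjoint from $V_0$. So $\alpha(M')\ge(k+2)\alpha(N)$. It remains to show that $\alpha(M)\ge\alpha(M')$.

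Let $\phi:M'\to M$ be the bijection that fixes $K\cup D$ and sends each point of $N-K$ to its preimage. Order $N$ with $K$ first. Reorder $M'$ with $e$ first and the other elements sorted by their projections, breaking ties arbitrarily. Transfer this order to $M$ by $\phi$.

We claim that $\phi(J)$ is NBC whenever $J$ is NBC in $M'$. As $e$ is least, we may assume $e\notin J$. Then $e$ is not in the span of $J$, so the projection is injective on $J$, and hence on $\phi(J)$.

The set $\bar J$ is NBC in $N$. Indeed, suppose $z\in N$ is a sum of later elements of $\bar J$. The corresponding elements of $J$ sum to $z$ or $z+e$. If $z\in K$, both vectors are earlier elements of $M'$. If $z\notin K$, the summands lie in $N-K$, so their sum is $z$. Either case contradicts the choice of $J$.

Now suppose $z\in M$ is the sum of a set $S$ of later elements of $\phi(J)$. Since $\bar J$ is independent, $\bar z\ne0$. All elements of $\bar S$ are at least $\bar z$, so the NBC property of $\bar J$ forces $\bar z\in\bar S$. Independence then gives $|S|=1$. Thus $S=\{z\}$, which is impossible. ∎

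**Lemma 2.** *Let $\Delta$ be a triangle of a regular matroid, and let $p=\frac13\sum_{e\in\Delta}p_e$. Each two-element subset of $\Delta$ lies in a random basis with the same probability $t$, and $t\le\frac34p^2$.*

*Proof.* This is Weitzenböck's inequality. Up to sign, the three vectors are $u$, $v$ and $u+v$. Put $A=|u|^2$, $B=|v|^2$ and $C=\langle u,v\rangle$. All three Gram determinants equal $t=AB-C^2$, and $3p=2(A+B+C)$. Hence
$$9p^2-12t=3(A-B)^2+(A+B+4C)^2\ge0.\qquad∎$$

For an element $e$ of a triangle $\Delta$, let $C_e$ be obtained from $M/e$ by deleting one of the two parallel elements of $\Delta-e$.

**Lemma 3.** *If $\Delta$ is a triangle of a cosimple regular matroid $M$, then*
$$\sum_{e\in\Delta}\bigl(\beta(M\setminus e)+4\beta(C_e)\bigr)\le\tfrac92\,\beta(M).$$

*Proof.* Write $\Delta=\{e,f,g\}$. For $Z\subseteq\Delta$, let $M_Z=M/Z\setminus(\Delta-Z)$ and $\beta_Z=\beta(M_Z)$. Put $\Sigma=\beta_e+\beta_f+\beta_g$.

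Every cocircuit has at least three elements and meets $\Delta$ in an even number of elements. So $\Delta$ contains no cocircuit, and deletion–contraction gives
$$\beta(M\setminus e)=\beta_\emptyset+\beta_f+\beta_g+\beta_\Delta,\qquad \beta(C_e)=\beta_e+\beta_\Delta,\qquad \beta(M)=\beta_\emptyset+\Sigma+4\beta_\Delta .$$
The assertion is therefore equivalent to
$$\Sigma\le\beta_\emptyset+2\beta_\Delta.\tag{1}$$

Let $W$ be the row space of a real representation of $M$. The row space for $M_Z$ consists of the restrictions to $E-\Delta$ of the vectors of $W$ that vanish on $Z$. Thus a sign vector on $E-\Delta$ that is unobstructed in one of $M_e,M_f,M_g$ is unobstructed in $M_\Delta$.

Suppose a sign vector is obstructed in $M_\emptyset$. By (F4), it is obstructed by the restriction of a vector of $W$ supported on a cocircuit. By parity, this cocircuit misses an element of $\Delta$. So the sign vector is obstructed in at least one of $M_e,M_f,M_g$.

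Hence each sign vector contributes at least as much to the right side of (1) as to the left. ∎

## 3. Proof of Theorem B

Put $\gamma=9/8$. Since $\gamma^5<11/6$, convexity gives
$$\gamma^j\le1+j/6\qquad(0\le j\le5).\tag{2}$$

Let $M$ be a counterexample with the fewest elements. Its dual is also one. Every admissible proper minor $N$ satisfies
$$\Phi(N)<\gamma^{\nu(N)-\nu(M)}\,\Phi(M).\tag{3}$$

Since $\Phi$ is multiplicative and $\nu$ is additive over direct sums, $M$ is connected. Also, $\Phi(U_{1,s})=s^2/(2^{s+1}-4)$ equals $1$ for $s=2$ and is at most $3/4<\gamma^{-2}$ for $s\ge3$. So $M$ has rank and corank at least two.

### Step 1. Removing a parallel class

Let $P$ be a parallel class of size $s$. Assume that $s\ge2$, or that $s=1$ and $M$ is cosimple. Fix $e\in P$ and put
$$H=M\setminus(P-e),\qquad M_0=M\setminus P=H\setminus e,\qquad M_1=M/P=H/e.$$

By connectivity, $P$ is not a cocircuit. A cocircuit meeting $P$ contains $P$, so no two-element cocircuit of $M$ meets $P$. The matroids $M$, $H$ and $M_1$ have the same cocircuits disjoint from $P$. Both $H$ and $M_1$ are admissible, and $M_0$ is nonempty and loopless.

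Write $\tau_i,\alpha_i,\beta_i$ for the values at $M_i$. By (F2),
$$\tau(M)=\tau_0+s\tau_1,\qquad \alpha(M)=\alpha_0+\alpha_1,\qquad \beta(M)=\beta_0+(2^s-1)\beta_1.\tag{4}$$

Let $k$ count the parallel pairs of $M_1$ that are not parallel pairs of $M$. Let $l$ count the series pairs of $M_0$ that are not series pairs of $M$. Put $\delta=1$ if $s=2$, and $\delta=0$ otherwise. Then
$$\nu(M_1)\le\nu(M)+k-\delta,\qquad \nu(M_0)\le\nu(M)+l-\delta.\tag{5}$$
Each of the $k$ new parallel pairs forms a triangle of $H$ with $e$. Each of the $l$ new series pairs forms a triad of $H$ with $e$.

### Step 2. The matroid $M_0$ has no coloop

Suppose $f$ is a coloop of $M_0$. Then $s\ge2$, and $\{e,f\}$ is a cocircuit of $H$. Every triangle of $H$ through $e$ contains $f$, so $k\le1$. Every series pair of $H$ avoiding $e$ is a series pair of $M$. Thus $\nu(H)$ and $\nu(M_1)$ are both at most $\nu(M)+1-\delta$.

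Put $p=\tau_1/\tau(H)$. We have $\beta_0=0$, and Lemma 1 gives $\alpha(H)\ge2\alpha_1$. Therefore
$$\Phi(M)=\frac{(1+(s-1)p)^2}{2^s-1}\,\Phi(H)\le\frac{(s-1+1/p)^2}{2(2^s-1)}\,\Phi(M_1).$$
Use the first expression if $p\le1/\sqrt2$, and the second otherwise. This gives
$$\Phi(M)\le c_s\max\{\Phi(H),\Phi(M_1)\},\qquad c_s=\frac{(s-1+\sqrt2)^2}{2^{s+1}-2}.$$
Now $c_2<1$, $c_3<8/9$, and $c_s$ decreases for $s\ge3$. Hence $c_s\le\gamma^{\delta-1}$, contradicting (3).

### Step 3. The basic inequality

We now know that $M_0$ is admissible. Define $\xi,\eta$ by $\alpha_0=(1+\xi)\alpha_1$ and $\beta_1=(1+\eta)\beta_0$. Lemma 1, applied to $H$ and $H^*$, gives
$$\xi\ge k,\qquad\eta\ge l,\qquad \tau_0/\tau_1\ge k/2,\qquad \tau_1/\tau_0\ge l/2.\tag{6}$$
A triangle and a triad cannot meet in exactly one element. So $l\ge1$ implies $k\le2$, and $k\ge1$ implies $l\le2$.

If $k\ge6$, then $l=0$, and (4) and (6) give
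$$\Phi(M)\le\frac{(1+s/3)^2}{2^s}\,\Phi(M_0)\le\Phi(M_0).$$
If $l\ge6$, then $k=0$, and similarly
$$\Phi(M)\le\frac{(s+1/3)^2}{2(2^s-1)}\,\Phi(M_1)\le\Phi(M_1).$$
Both contradict (3) and (5). Hence $k,l\le5$.

By Cauchy–Schwarz, (3) and (5),
$$\tau(M)^2\le(s+1)(\tau_0^2+s\tau_1^2)<(s+1)\gamma^{-\delta}\Phi(M)\bigl(\gamma^l\alpha_0\beta_0+s\gamma^k\alpha_1\beta_1\bigr).$$
Substituting $\tau(M)^2=\Phi(M)\alpha(M)\beta(M)$ and using (4), we obtain
$$\gamma^\delta(2+\xi)\bigl(2^s+(2^s-1)\eta\bigr)<(s+1)\bigl(\gamma^l(1+\xi)+s\gamma^k(1+\eta)\bigr).\tag{7}$$

### Step 4. The structure of $M$

Suppose $s\ge2$. The left side of (7) equals
$$\gamma^\delta2^{s+1}\Bigl(1+\frac{\xi}{2}+(1-2^{-s})\eta+\frac{1-2^{-s}}2\,\xi\eta\Bigr).$$
By (2) and (6), $\gamma^k\le1+\xi/6$ and $\gamma^l\le1+\eta/6$. So the right side is at most
$$(s+1)^2\Bigl(1+\frac{s+6}{6(s+1)}\,\xi+\frac{6s+1}{6(s+1)}\,\eta+\frac{\xi\eta}6\Bigr).$$
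For $s\ge2$ we have $(s+1)^2\le\gamma^\delta2^{s+1}$. Each coefficient in the second bracket is at most the corresponding one in the first; for $\eta$ this is the inequality $6(s+1)\le5\cdot2^s$. This contradicts (7).

Thus $M$ is simple, and by duality it is cosimple. We may therefore take $P=\{e\}$ for any element $e$. Since $M$ is binary, $k$ and $l$ are now the numbers of triangles and triads through $e$. Inequality (7) reads
$$(2+\xi)(2+\eta)-2\gamma^l(1+\xi)-2\gamma^k(1+\eta)<0.$$

If $k=l=0$, the left side is $\xi\eta\ge0$. If $k,l\ge1$, then $k,l\le2$. Since $2\gamma^2<3$, the left side is then increasing in both variables on $\xi,\eta\ge1$. At $(\xi,\eta)=(k,l)$ its values are
$$0,\ \tfrac3{16},\ \tfrac3{16},\ \tfrac{13}{16}\qquad\text{for}\qquad(k,l)=(1,1),\ (1,2),\ (2,1),\ (2,2).$$
So both cases are impossible. Every element of $M$ lies in a triangle or a triad, but not in both.

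### Step 5. Reducing a triangle

By duality we may assume that $M$ has a triangle $\Delta$. Each $e\in\Delta$ lies in $k_e$ triangles, with $1\le k_e\le5$, and in no triad. Consequently $M\setminus e$ and $C_e$ are admissible and cosimple, and
$$\nu(M)=\nu(M\setminus e)=0,\qquad \nu(C_e)=k_e-1.$$

Put
$$a_e=\frac{\alpha(C_e)}{\alpha(M)},\qquad b_e=\frac{\beta(C_e)}{\beta(M)},\qquad d_e=\frac{\beta(M\setminus e)}{\beta(M)}.$$
Since $\alpha(C_e)=\alpha(M/e)$, we have $\alpha(M\setminus e)=(1-a_e)\alpha(M)$. Lemma 1 and its dual give $a_e\le1/(k_e+2)$ and $d_e\le1/2$. By (2),
$$\gamma^{k_e-1}a_e\le\frac{(k_e+5)a_e}{6}\le\frac{1+3a_e}6 .$$

With $t$ as in Lemma 2, we have $\tau(M\setminus e)=(1-p_e)\tau(M)$ and $\tau(C_e)=(p_e-t)\tau(M)$. Hence (3) gives
$$1-p_e<\sqrt{(1-a_e)d_e},\qquad p_e-t<\sqrt{(1+3a_e)b_e/6}.$$

Let $p,a,b,d$ be the averages of $p_e,a_e,b_e,d_e$ over $\Delta$. By Cauchy–Schwarz, both inequalities also hold for the averages. Lemmas 1–3 give
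$$0<p\le\tfrac23,\qquad a\le\tfrac13,\qquad d\le\tfrac12,\qquad t\le\tfrac34p^2,\qquad b\le\frac{3-2d}8 .$$
Substituting the last two bounds and squaring yields
$$(1-p)^2<(1-a)d,\qquad 3p^2(4-3p)^2<(1+3a)(3-2d).\tag{8}$$

We have the two identities
$$\begin{aligned}(1+3a)(3-2d)&=6-6(1-a)d-(1-3a)(3-4d)\\&=8-12(1-a)d-(1-2d)(5-9a).\end{aligned}$$
The last product in each line is nonnegative. So (8) implies both
$$\begin{aligned}0&>3p^2(4-3p)^2-6+6(1-p)^2=3p(3p-2)(3p^2-6p+2),\\ 0&>3p^2(4-3p)^2-8+12(1-p)^2=\bigl((3p-1)^2+1\bigr)(3p^2-6p+2).\end{aligned}$$
As $0<p\le2/3$, the first line forces $3p^2-6p+2>0$. The second forces $3p^2-6p+2<0$. This contradiction proves Theorem B. ∎

## 4. Proof of Theorem A

We induct on the number of edges and ignore isolated vertices. Write $\mu=\mu(G)$.

Suppose $G$ is the union of two subgraphs $G_1,G_2$, each with an edge, that share at most one vertex. Both are admissible, and $\mu(G_1)+\mu(G_2)\le\mu+2$. By induction, $\Phi(G)=\Phi(G_1)\Phi(G_2)\le\gamma^{\mu-2}$.

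So assume that $G$ is connected and has no cut vertex. If every series pair consists of the two edges at a vertex of degree two, then $\nu(G)\le\mu$ and Theorem B applies.

Otherwise, some series pair $S=\{e,e'\}$ separates $G$ into connected sides $A$ and $B$, each with at least two vertices. Write $e=ab$ and $e'=a'b'$, with $a,a'$ in $A$. There is no cut vertex, so $a\ne a'$ and $b\ne b'$. As $S$ is an entire series class, $A$ and $B$ are bridgeless. In particular, the four ends have degree at least three in $G$.

Let $j\in\{0,1,2\}$ be the number of sides containing an end of degree exactly three. Let $k=1$ if both $aa'$ and $bb'$ are edges, and $k=0$ otherwise. The graphs $G_0=G\setminus S$ and $G_1=G/S$ are admissible. We have $\mu(A)+\mu(B)\le\mu+2j$ and $\mu(G_1)\le\mu+k$. By induction,
$$\Phi(G_0)=\Phi(A)\Phi(B)\le\gamma^{\mu-2}\gamma^{2j-2},\qquad \Phi(G_1)\le\gamma^{\mu-2}\gamma^k.\tag{9}$$

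Write $\tau_i,\alpha_i,\beta_i$ for the values at $G_i$, with $\alpha_0=(1+\xi)\alpha_1$ and $\beta_1=(1+\eta)\beta_0$. Let $H=G/e'$. Then $H\setminus e$ and $H/e$ have the same cycle matroids as $G_0$ and $G_1$. If $k=1$, then $e$ lies in a triangle of $H$. So Lemma 1 gives $\xi\ge k$.

At an end of degree three, the two edges outside $S$ form a cocircuit of $H\setminus e$. They do not form a cocircuit of $H$, since they are a proper subset of a vertex star, which is a cocircuit of $G$. They therefore form a triad of $H$ with $e$. Edges on different sides lie in different series classes of $H\setminus e$. So the dual of Lemma 1 gives $\eta\ge j$.

By the dual of (F2) and Cauchy–Schwarz,
$$\alpha(G)\beta(G)=(4+3\xi)(2+\eta)\,\alpha_1\beta_0,\qquad \tau(G)^2=(2\tau_0+\tau_1)^2\le7\tau_0^2+\tfrac73\tau_1^2 .$$
By (9), it suffices to prove
$$(4+3\xi)(2+\eta)-7\gamma^{2j-2}(1+\xi)-\tfrac73\gamma^k(1+\eta)\ge0 .$$
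This expression increases in both variables on $\xi\ge k$, $\eta\ge j$, because $3(2+j)>7\gamma^{2j-2}$ and $4>\frac73\gamma$. Its values at $(\xi,\eta)=(k,j)$ are:

| | $j=0$ | $j=1$ | $j=2$ |
|---|---|---|---|
| $k=0$ | $11/81$ | $1/3$ | $9/64$ |
| $k=1$ | $203/648$ | $7/4$ | $77/32$ |

All are positive, which proves Theorem A. ∎

## 5. Proof of Theorem C

### Binary matroids

The examples of [BCCP] are truncations of direct sums of two-element circuits. We use longer circuits and a random binary projection.

Let $N\subseteq\mathbb F_2^{(g-1)n}$ be the direct sum of $n$ circuits of size $g$. It has $(2^g-1)^n$ independent sets. Their mean size is $ng(2^{g-1}-1)/(2^g-1)$, which lies strictly between $n$ and $gn/2$. By the law of large numbers, for large $n$ at least half of them have size in $[n,gn/2]$. So for some $r$ in this interval, the number $I_r$ of independent $r$-sets is at least $(2^g-1)^n/(gn)$.

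Apply a uniformly random linear map to $\mathbb F_2^r$, and let $M$ be the matroid represented by the $gn$ images.

- Each independent $r$-set becomes a basis with probability $\prod_{i=1}^r(1-2^{-i})>1/4$. So with probability at least $1/8$, at least $I_r/8$ of them become bases.
- The probability that some nonempty set of fewer than $g$ elements sums to zero is at most $(gn)^g2^{-n}=o(1)$.
- A fixed nonzero functional on $\mathbb F_2^r$ vanishes on each of the $n$ circuits independently, with probability $2^{1-g}$. The probability that some nonzero functional is nonzero on at most $g$ elements is therefore at most $2^{gn/2}n^g2^{-(g-1)(n-g)}=o(1)$.

For large $n$, some outcome thus has girth $g$, cogirth greater than $g$, and $\tau(M)\ge I_r/8$.

An NBC set has at most $2^g-2$ possible intersections with each of the $n$ circuits. So $\alpha(M)\le(2^g-2)^n$. Also $\beta(M)\le2^{gn}$, by (F3) applied to the dual. Hence
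$$\Phi(M)\ge\frac1{(8gn)^2}\left(\frac{(2^g-1)^2}{(2^g-1)^2-1}\right)^{n}\longrightarrow\infty .$$
The binary matroid $M\oplus M^*$ has girth and cogirth exactly $g$, and its quotient is $\Phi(M)^2$. ∎

### Convexity

Let $G_n$ be obtained from a cycle of length $17n$ by tripling $10n$ of its edges. This graph is loopless, 2-connected and series-parallel.

In the subset expansion of the Tutte polynomial, group the subsets by the parallel classes they meet. A missed class contributes $x-1$, and a class of size $s$ that is met contributes $1+y+\dots+y^{s-1}$. There is a further factor $y-1$ if every class is met, and $1/(x-1)$ otherwise. Thus
$$T_{G_n}(x,y)=\frac{x^{7n}(x+y+y^2)^{10n}-(1+y+y^2)^{10n}}{x-1}+(y-1)(1+y+y^2)^{10n}.$$

Put $F_n(u)=3^{-10n}\,T_{G_n}(1+u,1-u)$ and $h(u)=(1+u)^7\bigl(1-\frac{2u}3+\frac{u^2}3\bigr)^{10}$. Then
$$F_n(u)=\frac{h(u)^n-(1+u^2)\bigl(1-u+\frac{u^2}3\bigr)^{10n}}{u},\qquad F_n(0)=\frac{31n}3 .$$

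Since $h(1/2)=3^{17}/2^{27}<1$, we have $F_n(1/2)<2$. On the other hand, $h(0)=1$ and $h'(0)=1/3$, so $h(u_0)>1$ for some $u_0\in(0,1/2)$. Then $F_n(u_0)\ge(h(u_0)^n-2)/u_0$ grows exponentially in $n$.

For large $n$ it follows that $F_n(u_0)>\max\{F_n(0),F_n(1/2)\}$. So $T_{G_n}$ is not convex on the segment from $(0,2)$ to $(2,0)$. ∎
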